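\documentclass{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{natbib}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SAT}[1]{\mathsf{SAT}_{\mathrm{#1}}}
\newcommand{\Lang}[1]{\mathcal{L}_{\mathrm{#1}}}

\title{Odds and the Additive--Multiplicative Divide\\ in Probabilistic Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ibeling, Icard, Mierzewski, and Moss\'{e} showed that satisfiability is $\NP$-complete for additive probability logics and $\ER$-complete for multiplicative ones, including a logic that can only say that two events are independent or equally likely. We give a short, self-contained proof of this classification. The main step is to represent real numbers by the odds of events. The state descriptions of independent events have probabilities proportional to the monomials in their odds, so both $x+y=z$ and $xy=z$ become statements that two events are equally likely. Since odds are unbounded, the reduction can start from the existential theory of the reals itself. It needs no range-restricted complete problem, no bound from real algebraic geometry, and no simulation of numerical constants. We also show that hardness survives when independence is the only primitive.
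\end{abstract}

\tableofcontents

\section{Introduction}

To say that two events are independent is to say something about a product, even though no number is mentioned. \citet{IIMM} showed that this implicit multiplication determines the complexity of probabilistic reasoning. Languages that only compare probabilities, or sums of them, have $\NP$-complete satisfiability problems, as \citet{FHM} had found. Languages that can express independence, confirmation, or comparisons of conditional probability are complete for $\ER$, the class defined by the existential theory of the reals. They are thus as hard as the language of arbitrary polynomial inequalities between probabilities.

Most of the difficulty in this classification lies in the lower bound for the weakest multiplicative language, $\Lang{ind}$, whose atomic statements assert only that two events are independent or that they are equally likely.

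\subsection{Why Odds?}

The proof of \citet{IIMM}, which extends that of \citet{MII} for conditional probability, represents each real variable by the probability of an event. Probabilities are bounded, so the reduction starts from a bounded problem: solving equations $x+y=z$ and $xy=1$ in the interval $[1/2,2]$. The hardness of that problem is a substantial theorem of \citet{AAM}. Its proof invokes a bound from real algebraic geometry on the size of solutions, scales and shifts the variables, and simulates multiplication by inversion. The reduction to $\Lang{ind}$ must then scale again to make room for disjoint copies of events, build constants $1/N$ from equiprobable partitions, and simulate inequalities. Later work on languages with summation operators also starts from a range-restricted problem \citep{ZBL}.

These steps disappear if a number is represented by the \emph{odds} $\prob(A)/\prob(\neg A)$, which can take any value in $[0,\infty)$. Suppose that $A,B,C$ are mutually independent, with odds $x,y,z$. Their eight state descriptions have probabilities proportional to
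\[
1,\quad x,\quad y,\quad z,\quad xy,\quad xz,\quad yz,\quad xyz.
\]
Consequently,
\begin{align*}
xy=z &\iff \prob(A\wedge B\wedge\neg C)=\prob(\neg A\wedge\neg B\wedge C),\\
x+y=z &\iff \prob\big((A\wedge\neg B\wedge\neg C)\vee(\neg A\wedge B\wedge\neg C)\big)=\prob(\neg A\wedge\neg B\wedge C).
\end{align*}
Addition and multiplication are expressed in the same way, and neither requires the representing events to be disjoint. A single product measure can therefore serve for any number of equations.

\subsection{Overview of Results}

We prove the whole classification (Theorems~\ref{thm:add} and~\ref{thm:mult}), for the same languages and under deterministic polynomial-time many-one reductions. The only outside results used are the $\NP$-completeness of Boolean satisfiability and textbook linear algebra.

Our contribution is the lower bound in Theorem~\ref{thm:mult}, which consists of one lemma about odds and one translation. Its ingredients have precedents. Comparing cells in a product of biased coins goes back at least to \citet{vonNeumann}. \citet{Datta} encoded arbitrary real varieties by multilinear equations in the probabilities of independent binary choices, in the setting of Nash equilibria. Introducing a new unknown for each subterm is a standard device \citep{Tseitin}. We are not aware of an earlier use of odds to prove hardness for these logics.

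The upper bounds rest on the small-model argument of \citet{FHM}, and we claim no novelty for the additive case. In the multiplicative case, \citet{MII} and \citet{IIMM} guess the support of a small model and appeal to the closure of $\ER$ under nondeterministic reductions \citep{tenCate}. We let existentially quantified variables describe the support, so that this closure theorem is not needed.

\subsection{Roadmap}

The languages and complexity classes are fixed in \S\ref{sec:languages}. The additive systems are treated in \S\ref{sec:additive} and the multiplicative systems in \S\ref{sec:multiplicative}, where we also eliminate equality from $\Lang{ind}$. We close in \S\ref{sec:conclusion} with two questions.

\section{Probabilistic Languages}\label{sec:languages}

\subsection{Syntax and Semantics}

Let $\alpha,\beta,\gamma,\delta$ range over Boolean formulas in a countably infinite set of proposition letters. The symbols $\top$ and $\bot$ abbreviate a fixed tautology and its negation. An empty conjunction is $\top$, and an empty disjunction is $\bot$.

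\begin{definition}[Languages]
Each language consists of all Boolean combinations of the atomic formulas listed for it. The first two languages are \emph{additive}, and the others \emph{multiplicative}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
$\Lang{comp}$ & $\PP(\alpha)\succsim\PP(\beta)$\\
$\Lang{add}$ & $\mathsf{a}\succsim\mathsf{b}$, with $\mathsf{a},\mathsf{b}$ built from terms $\PP(\alpha)$ by $+$\\ \hline
$\Lang{ind}$ & $\PP(\alpha)=\PP(\beta)$,\quad $\PP(\alpha)\indep\PP(\beta)$\\
$\Lang{confirm}$ & $\PP(\alpha)=\PP(\beta)$,\quad $\PP(\alpha|\beta)\succsim\PP(\alpha)$,\quad $\PP(\alpha)\succsim\PP(\alpha|\beta)$\\
$\Lang{cond}$ & $\PP(\alpha|\beta)\succsim\PP(\gamma|\delta)$\\
$\Lang{quad}$ & $\PP(\alpha)\cdot\PP(\beta)\succsim\PP(\gamma)\cdot\PP(\delta)$\\
$\Lang{poly}$ & $\mathsf{a}\succsim\mathsf{b}$, with $\mathsf{a},\mathsf{b}$ built from terms $\PP(\alpha)$ by $+$ and $\cdot$
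\end{tabular}
\end{center}
We abbreviate $\PP(\alpha)\indep\PP(\beta)$ as $\alpha\indep\beta$.
\end{definition}

\begin{definition}[Semantics]
A model is a probability space together with an event for each letter. Every $\alpha$ then has a probability $\prob(\alpha)$, which is the value of the term $\PP(\alpha)$. The symbol $\succsim$ is read as $\geq$, and
\begin{align*}
\alpha\indep\beta &\quad\text{holds iff}\quad \prob(\alpha\wedge\beta)=\prob(\alpha)\prob(\beta),\\
\PP(\alpha|\beta)\succsim\PP(\gamma|\delta) &\quad\text{holds iff}\quad \prob(\alpha\wedge\beta)\prob(\delta)\geq\prob(\gamma\wedge\delta)\prob(\beta).
\end{align*}
In the inequalities of $\Lang{confirm}$, the term $\PP(\alpha)$ is read as $\PP(\alpha|\top)$.
\end{definition}

\subsection{Complexity}

Write $\SAT{*}$ for the satisfiability problem of $\Lang{*}$, and $\leq$ for deterministic polynomial-time many-one reducibility.

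\begin{fact}\label{fact:chain}
$\SAT{comp}\leq\SAT{add}$, and $\SAT{ind}\leq\SAT{confirm}\leq\SAT{cond}\leq\SAT{quad}\leq\SAT{poly}$.
\end{fact}
\begin{proof}
The first and last reductions are inclusions. The other three replace atoms by equivalent formulas. Independence is the conjunction of the two confirmation inequalities. To pass to $\Lang{cond}$, write each equality as two inequalities and each $\PP(\alpha)$ as $\PP(\alpha|\top)$. The truth condition for an atom of $\Lang{cond}$ is an atom of $\Lang{quad}$.
\end{proof}

\begin{definition}[The class $\ER$]
The problem $\mathsf{ETR}$ asks whether a given sentence $\exists z_1\dots\exists z_n\,\Phi$ is true in $\mathbb{R}$. Here $\Phi$ is a Boolean combination of atoms $t\geq0$, and the terms $t$ are built from $0,1,z_1,\dots,z_n$ by the binary operations $+$, $-$, and $\cdot$.\footnote{Other comparisons between terms are Boolean combinations of such atoms. Binary coefficients can be expanded by Horner's rule, and binary exponents by repeated squaring with new variables. The usual variants of the definition therefore give the same class.} The class $\ER$ consists of the problems that reduce to $\mathsf{ETR}$.
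\end{definition}

\section{Additive Systems}\label{sec:additive}

\begin{theorem}[\citealp{FHM}; \citealp{IIMM}]\label{thm:add}
Satisfiability is $\NP$-complete for each of $\Lang{comp}$ and $\Lang{add}$.
\end{theorem}

The upper bound needs one lemma. We state it for $\Lang{poly}$, which contains $\Lang{add}$, so that it can be used again in \S\ref{sec:multiplicative}.

\begin{lemma}[Small models]\label{lem:small}
Let $\varphi\in\Lang{poly}$ be satisfiable, with basic terms $\PP(\alpha_1),\dots,\PP(\alpha_m)$. Then $\varphi$ has a model consisting of valuations $v_0,\dots,v_m$ of its letters, not necessarily distinct, with weights $w_0,\dots,w_m\geq0$ that sum to $1$.
\end{lemma}
\begin{proof}
This is Carath\'{e}odory's argument. The truth of $\varphi$ in a model depends only on the vector $p=(\prob(\alpha_1),\dots,\prob(\alpha_m))$. We have $p=\sum_v w_ve_v$, where $v$ ranges over the valuations of the letters of $\varphi$, the weight $w_v$ is the probability of $v$, and $e_v=(v(\alpha_1),\dots,v(\alpha_m))\in\{0,1\}^m$. If more than $m+1$ weights are positive, there is a nonzero vector $c$, supported on those valuations, with $\sum_v c_ve_v=0$ and $\sum_v c_v=0$. Replace $w$ by $w-\lambda c$, taking $\lambda$ as large as nonnegativity allows. This preserves $p$ and the total weight, and makes one more weight zero. Repeat until at most $m+1$ weights are positive.
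\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
A Boolean formula $\alpha$ is satisfiable iff $\neg(\PP(\bot)\succsim\PP(\alpha))$ is, so $\SAT{comp}$ is $\NP$-hard \citep{Cook}. By Fact~\ref{fact:chain}, it remains to give short certificates for $\SAT{add}$.

Let $\varphi\in\Lang{add}$ be satisfiable, of length $N$, and take a model as in Lemma~\ref{lem:small}, with $k=m+1$ valuations. With these valuations fixed, each atom of $\varphi$ says that $\ell(w)\geq0$, for a homogeneous linear form $\ell$ with integer coefficients of absolute value at most $N$. Define a polyhedron in $\mathbb{R}^k$ by the constraints
\[
u_j\geq0,\qquad \sum_j u_j\geq1,\qquad
\begin{cases}
\ell(u)\geq0 &\text{for each atom true in the model,}\\
\ell(u)\leq-1 &\text{for each atom false in the model.}
\end{cases}
\]
Any point of it, normalized to sum to $1$, gives every atom its original truth value. The polyhedron contains a large multiple of $w$ and lies in the nonnegative orthant. It therefore has a vertex, a point at which $k$ linearly independent constraints hold with equality \citep[Ch.~8]{Schrijver}. By Cramer's rule, this vertex is proportional to a vector of nonnegative integers no larger than $k!\,N^k$. These integers and the $k$ valuations describe a model of $\varphi$ in polynomially many bits, and the model can be checked in polynomial time.
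\end{proof}

\section{Multiplicative Systems}\label{sec:multiplicative}

\begin{theorem}[\citealp{MII}; \citealp{IIMM}]\label{thm:mult}
Satisfiability is $\ER$-complete for each of $\Lang{ind}$, $\Lang{confirm}$, $\Lang{cond}$, $\Lang{quad}$, and $\Lang{poly}$.
\end{theorem}

We first show how $\Lang{ind}$ expresses equations between odds, and then prove the theorem.

\subsection{Equations between odds}

Associate an unknown $x_A$ with each letter $A$. In a model with $\prob(A)<1$, the \emph{odds} of $A$ are $o_A=\prob(A)/(1-\prob(A))$.

\begin{definition}
Let $f$ be a polynomial in these unknowns, and let $\mathcal{A}$ be the set of letters whose unknowns occur in it. Call $f$ \emph{plain} if
\[
f=\sum_{S\subseteq\mathcal{A}}c_S\prod_{A\in S}x_A\qquad\text{with every }c_S\in\{-1,0,1\}.
\]
For $S\subseteq\mathcal{A}$, let $\delta_S=\bigwedge_{A\in S}A\wedge\bigwedge_{A\in\mathcal{A}\setminus S}\neg A$. For plain $f$, put $f^+=\bigvee_{c_S=1}\delta_S$ and $f^-=\bigvee_{c_S=-1}\delta_S$, and let $\chi_f\in\Lang{ind}$ be the formula
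\[
\bigwedge_{A\in\mathcal{A}}\neg\big(\PP(A)=\PP(\top)\big)
\;\wedge\bigwedge_{\substack{A\in\mathcal{A}\\ S\subseteq\mathcal{A}\setminus\{A\}}}\Big(A\indep\bigwedge_{B\in S}B\Big)
\;\wedge\;\PP(f^+)=\PP(f^-).
\]
\end{definition}

\begin{lemma}[Odds]\label{lem:odds}
A model satisfies $\chi_f$ iff the letters in $\mathcal{A}$ have probability less than $1$, are mutually independent, and have odds satisfying $f(o)=0$.
\end{lemma}
\begin{proof}
The first group of conjuncts says that the probabilities are less than $1$. By induction on $|S|$, the second group is equivalent to the condition that $\prob(\bigwedge_{A\in S}A)=\prod_{A\in S}\prob(A)$ for all $S\subseteq\mathcal{A}$, which is mutual independence. Assume both, and let $q=\prod_{A\in\mathcal{A}}(1-\prob(A))>0$. Then
\[
\prob(\delta_S)=\prod_{A\in S}\prob(A)\prod_{A\in\mathcal{A}\setminus S}(1-\prob(A))=q\prod_{A\in S}o_A.
\]
The $\delta_S$ are pairwise incompatible, so $\prob(f^+)-\prob(f^-)=q\,f(o)$.
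\end{proof}

\subsection{Complexity of the multiplicative systems}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By Fact~\ref{fact:chain}, it is enough to prove $\mathsf{ETR}\leq\SAT{ind}$ and $\SAT{poly}\leq\mathsf{ETR}$.

\medskip\noindent\emph{Lower bound.}
Consider a sentence $\exists z_1\dots\exists z_n\,\Phi$. Its \emph{nodes} are the variables $z_1,\dots,z_n$ together with all the individual occurrences of terms and subterms in $\Phi$. For each node $v$, take two new letters $A_v,B_v$, write $a_v,b_v$ for their unknowns, and put $[v]=a_v-b_v$. Let $\Sigma$ consist of the polynomials
\begin{align}
&a_vb_v &&\text{for each node }v,\label{eq:sign}\\
&[t]-c &&\text{for each occurrence $t$ of a constant }c\in\{0,1\},\label{eq:const}\\
&[t]-[z_i] &&\text{for each occurrence $t$ of a variable }z_i,\label{eq:var}\\
&[t]-\big([r]\circ[s]\big) &&\text{for each occurrence }t=r\circ s,\text{ where }\circ\in\{+,-,\cdot\}.\label{eq:op}
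\end{align}
The nodes named in any one polynomial are distinct; in particular, the two factors of $z_i\cdot z_i$ are different occurrences. Hence every member of $\Sigma$ is plain and has at most six unknowns. For example, a product contributes
\[
a_t-b_t-a_ra_s+a_rb_s+b_ra_s-b_rb_s.
\]
Obtain $\Phi^*$ from $\Phi$ by replacing each atom $t\geq0$ with $\PP(B_t)=\PP(\bot)$, and let
\[
\psi=\Phi^*\wedge\bigwedge_{f\in\Sigma}\chi_f.
\]
There are linearly many formulas $\chi_f$, each with a bounded number of symbols, so $\psi\in\Lang{ind}$ can be computed in polynomial time.

Suppose that $\psi$ has a model. By Lemma~\ref{lem:odds}, the odds of the letters $A_v,B_v$ are defined and form a nonnegative common zero of $\Sigma$. Give the unknowns these values, and set $z_i=[z_i]$. By induction on terms, \eqref{eq:const}--\eqref{eq:op} show that each term $t$ has value $[t]$. By \eqref{eq:sign}, $a_t$ and $b_t$ are the positive and negative parts of $[t]$. Thus
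\begin{equation}\label{eq:atoms}
t\geq0\iff b_t=0\iff\prob(B_t)=0.
\end{equation}
Corresponding atoms of $\Phi$ and $\Phi^*$ have the same truth value, so $\Phi$ is true at $(z_1,\dots,z_n)$.

Conversely, suppose that $\Phi$ is true at some point of $\mathbb{R}^n$. Let $a_v$ and $b_v$ be the positive and negative parts of the value of $v$ at that point. These numbers form a common zero of $\Sigma$. Take the product measure with
\[
\prob(A_v)=\frac{a_v}{1+a_v},\qquad\prob(B_v)=\frac{b_v}{1+b_v}.
\]
The letters are mutually independent with odds $a_v,b_v$, so every $\chi_f$ holds by Lemma~\ref{lem:odds}. The equivalences \eqref{eq:atoms} hold again, and hence so does $\Phi^*$.

\medskip\noindent\emph{Upper bound.}
Let $\varphi\in\Lang{poly}$ have basic terms $\PP(\alpha_1),\dots,\PP(\alpha_m)$. Introduce real variables $w_j$, $u_{ij}$, and $y_{jA}$, for $0\leq j\leq m$, for $1\leq i\leq m$, and for each letter $A$ of $\varphi$. Obtain $\alpha_i^j$ from $\alpha_i$ by replacing each letter $A$ with the atom $y_{jA}\geq0$. Obtain $\varphi^\circ$ from $\varphi$ by replacing each $\PP(\alpha_i)$ with $\sum_ju_{ij}$, and $\succsim$ with $\geq$. The formula
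\[
\varphi^\circ\wedge\bigwedge_j w_j\geq0\;\wedge\;\sum_jw_j=1\;\wedge\;
\bigwedge_{i,j}\Big((\alpha_i^j\wedge u_{ij}=w_j)\vee(\neg\alpha_i^j\wedge u_{ij}=0)\Big)
\]
can be computed in polynomial time. A real solution of it gives a model of $\varphi$: let $v_j$ make $A$ true iff $y_{jA}\geq0$, and give $v_j$ weight $w_j$, so that $\prob(\alpha_i)=\sum_ju_{ij}$. Conversely, a model of $\varphi$ as in Lemma~\ref{lem:small} gives a solution, with $y_{jA}=2v_j(A)-1$ and $u_{ij}=v_j(\alpha_i)w_j$. So $\varphi$ is satisfiable iff the existential closure of this formula is true.
\end{proof}

\subsection{Independence alone}

One further coin removes the need for equality. (For the expressive power of independence when quantification over random variables is allowed, see \citealp{Li}.)

\begin{corollary}\label{cor:pure}
Satisfiability is $\ER$-complete for Boolean combinations of statements $\alpha\indep\beta$.
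\end{corollary}
\begin{proof}
This language is a fragment of $\Lang{ind}$, so it suffices to reduce $\SAT{ind}$ to its satisfiability problem. Given $\psi\in\Lang{ind}$, take a new letter $C$. Replace each atom $\PP(\alpha)=\PP(\beta)$ by $C\indep\gamma$, where $\gamma=(C\wedge\alpha)\vee(\neg C\wedge\beta)$. To the resulting formula conjoin $\neg(C\indep C)$, together with $C\indep\alpha$ and $C\indep\beta$ for each replaced atom. In any model of the added conjuncts, $c=\prob(C)$ lies strictly between $0$ and $1$, and
\[
\prob(C\wedge\gamma)-\prob(C)\prob(\gamma)=c(1-c)\big(\prob(\alpha)-\prob(\beta)\big).
\]
Each replacement is therefore equivalent to the original atom in such a model. Any model of $\psi$ extends to a model of the added conjuncts, by making $C$ an independent fair coin. Hence the two formulas are equisatisfiable.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

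On both sides of the divide, a satisfiable formula has a model with few points. For additive formulas, the weights can also be written with few bits. For multiplicative formulas, the odds of independent events carry out arbitrary real arithmetic, as Lemma~\ref{lem:odds} shows. The hard instances have a simple form: every atom in the lower bound of Theorem~\ref{thm:mult} mentions a bounded number of letters, and the formula has a model iff it is satisfied by a product measure.

Two questions are suggested by the proof.
\begin{itemize}
\item We have made no attempt to minimize the number of letters per atom. What is the least number for which the language of Corollary~\ref{cor:pure} remains $\ER$-hard?
\item The axiomatic results of \citet{IIMM} are separate from the complexity classification and have not been treated here. Can the encoding by odds help with the question they leave open, that of axiomatizing $\Lang{cond}$?
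\end{itemize}

\begin{thebibliography}{99}

\bibitem[Abrahamsen et~al.(2018)]{AAM}
Abrahamsen, M., Adamaszek, A., and Miltzow, T. (2018).
The art gallery problem is $\exists\mathbb{R}$-complete.
In \emph{Proceedings of the 50th ACM Symposium on Theory of Computing}, pages 65--73.

\bibitem[Cook(1971)]{Cook}
Cook, S.~A. (1971).
The complexity of theorem-proving procedures.
In \emph{Proceedings of the 3rd ACM Symposium on Theory of Computing}, pages 151--158.

\bibitem[Datta(2003)]{Datta}
Datta, R.~S. (2003).
Universality of Nash equilibria.
\emph{Mathematics of Operations Research}, 28(3):424--432. arXiv:math/0301001.

\bibitem[Fagin et~al.(1990)]{FHM}
Fagin, R., Halpern, J.~Y., and Megiddo, N. (1990).
A logic for reasoning about probabilities.
\emph{Information and Computation}, 87(1--2):78--128.

\bibitem[Ibeling et~al.(2023)]{IIMM}
Ibeling, D., Icard, T., Mierzewski, K., and Moss\'{e}, M. (2023).
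Probing the quantitative--qualitative divide in probabilistic reasoning.
arXiv:2307.05659.

\bibitem[Li(2021)]{Li}
Li, C.~T. (2021).
First-order theory of probabilistic independence and single-letter characterizations of capacity regions.
arXiv:2108.07324.

\bibitem[Moss\'{e} et~al.(2022)]{MII}
Moss\'{e}, M., Ibeling, D., and Icard, T. (2022).
Is causal reasoning harder than probabilistic reasoning?
\emph{The Review of Symbolic Logic}, published online. arXiv:2111.13936.

\bibitem[Schrijver(1986)]{Schrijver}
Schrijver, A. (1986).
\emph{Theory of Linear and Integer Programming}. Wiley.

\bibitem[ten Cate et~al.(2013)]{tenCate}
ten Cate, B., Kolaitis, P.~G., and Othman, W. (2013).
Data exchange with arithmetic operations.
In \emph{Proceedings of the 16th International Conference on Extending Database Technology}.

\bibitem[Tseitin(1968)]{Tseitin}
Tseitin, G.~S. (1968).
On the complexity of derivation in propositional calculus.
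In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}.

\bibitem[van der Zander et~al.(2023)]{ZBL}
van der Zander, B., Bl\"{a}ser, M., and Li\'{s}kiewicz, M. (2023).
The hardness of reasoning about probabilities and causality.
In \emph{Proceedings of the 32nd International Joint Conference on Artificial Intelligence}. arXiv:2305.09508.

\bibitem[von Neumann(1951)]{vonNeumann}
von Neumann, J. (1951).
Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38.

\end{thebibliography}

\end{document}
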